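\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\title[Two colliding Aharonov--Bohm poles]{A short proof of the eigenvalue asymptotics\\ for two colliding Aharonov--Bohm poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abatangelo, Felli and L\'ena proved that two half-integer Aharonov--Bohm poles at $\pm a$ shift a simple Dirichlet eigenvalue by $2\pi u(0)^2|\log a|^{-1}(1+o(1))$ as $a\to0$, where $u$ is the normalized eigenfunction and $u(0)\ne0$. We deduce this from the product rule, applied to $u$ times an explicit zero-energy solution. The proof needs no nodal sets, no asymptotics for perforated domains and no previous convergence theorem. It also gives the remainder $O(|\log a|^{-2})$.
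\end{abstract}

\maketitle

\section{Introduction}

Identify $\mathbb R^2$ with $\C$, and let $\Omega$ be any bounded open set containing $0$. For small $a>0$ put
\[
A_a=\tfrac12\nabla\arg(z-a)-\tfrac12\nabla\arg(z+a),\qquad
D_a=\nabla-iA_a,\qquad \Omega_a=\Omega\setminus\{a,-a\}.
\]
The Aharonov--Bohm operator $H_a$ is the Friedrichs extension of $(i\nabla+A_a)^2=-D_a\cdot D_a$ from $C_c^\infty(\Omega_a)$. Its form domain $\mathcal H_a$ is the closure of $C_c^\infty(\Omega_a)$ in the norm $\|D_av\|_{L^2}$. Its domain consists of the $v\in\mathcal H_a$ for which the distribution $D_a\cdot D_av$ on $\Omega_a$ lies in $L^2$. Let $H$ be the Dirichlet Laplacian $-\Delta$ on $\Omega$. Both operators have compact resolvent. We write $\lambda_k^a$ and $\lambda_k$ for their eigenvalues, in increasing order and with multiplicity.

\begin{theorem}\label{main}
Let $\lambda_N$ be a simple eigenvalue of $H$, with real $L^2$-normalized eigenfunction $u_N$. Then, as $a\to0^+$,
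\[
\lambda_N^a-\lambda_N=\frac{2\pi\,u_N(0)^2}{|\log a|}+O\Big(\frac1{|\log a|^2}\Big).
\]
\end{theorem}

\subsection*{Previous results}
L\'ena \cite{L} proved that $\lambda_k^a\to\lambda_k$. For connected $\Omega$ and $u_N(0)\neq0$, the formula with remainder $o(1/|\log a|)$ is the main theorem of Abatangelo, Felli and L\'ena \cite[Theorem 1.2]{AFL}. With Hillairet \cite{AFHL}, they had proved it for domains symmetric about the line through the poles.

The proof in \cite{AFL} combines L\'ena's theorem, the local structure of magnetic nodal sets \cite{NT} and Euler's formula to show that the nodal set near $0$ is a single arc joining the poles. It removes this arc and gauges the potential away. It then applies the asymptotics of \cite{AFHL} for domains with a small connected set removed. A separate test-function argument is needed to control the diameter of the arc.

A later and more general method is due to Felli, Noris, Ognibene and Siclari \cite{FNOS}. An abstract version is given in \cite{BORS}, and a related Neumann problem with logarithmic rate is treated in \cite{FRS}. This method has three stages: one establishes convergence of the spectrum, expands the eigenvalue in terms of an auxiliary minimization problem on a slit domain, and then finds the asymptotics of that minimum.

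\subsection*{What is new}
The contribution of this note is a direct proof. There is an explicit function $\Phi_a\approx|\log a|+\log|z|$ with $D_a\cdot D_a\Phi_a=0$. If $v_a$ is an eigenfunction for $\lambda_N^a$, the product rule gives the exact identity
\begin{equation}\label{key}
(\lambda_N^a-\lambda_N)\int_\Omega \Phi_a u_N\,\overline{v_a}
=-2\int_\Omega (D_a\Phi_a\cdot\nabla u_N)\,\overline{v_a}.
\end{equation}
Once $v_a\to u_N$, the integral on the left is asymptotic to $|\log a|$, and the right side tends to $-\int\nabla\log|z|\cdot\nabla(u_N^2)=2\pi u_N(0)^2$. The same product rule gives $\|H_a^{-1}-H^{-1}\|=O(1/|\log a|)$, which supplies the convergence $v_a\to u_N$. So one identity replaces all the steps listed above, and it also sharpens the remainder of \cite{AFL}. Apart from elementary spectral theory, we use only the three textbook facts of Section~\ref{facts}.

The function $\Phi_a$ itself is known. Up to a phase it is the Green function of $\C\setminus[-a,a]$ with pole at infinity, and Christiansen, Datchev and Yang \cite[\S3.2]{CDY} identify it as a zero-energy solution in their work on scattering in the whole plane. The underlying elliptic coordinates also appear in \cite{AFHL,FNOS}. Multiplying by a zero-energy solution is the classical ground-state substitution, and logarithmic inner solutions are familiar from matched asymptotics for small holes \cite{WK}.

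\section{Notation and three standard facts}\label{facts}

Fix a disc $U=\{|z|<\rho\}$ with $\rho<1$ and $\overline U\subset\Omega$, and let $0<a<\rho/2$. Write
\[
L=|\log a|,\qquad R_a=H_a^{-1},\qquad R=H^{-1},\qquad
\|f\|_p=\|f\|_{L^p(\Omega)},\qquad \langle f,h\rangle=\int_\Omega f\bar h .
\]
The dot product of complex vectors is bilinear. Constants $C$, $C_p$ and those implied by $O(\cdot)$ do not depend on $a$.

\medskip\noindent\textbf{(F1)} \emph{For $2\le p<\infty$, $p'=p/(p-1)$ and $f\in L^2(\Omega)$, we have $\|R_af\|_p+\|Rf\|_p\le C_p\|f\|_{p'}$.}

Indeed, the diamagnetic inequality $|\nabla|v||\le|D_av|$ and the Sobolev inequality give $\|v\|_p\le C_p\|D_av\|_2$ on $C_c^\infty(\Omega_a)$, hence on $\mathcal H_a$. For $v=R_af$ we also have $\|D_av\|_2^2=\langle f,v\rangle\le\|f\|_{p'}\|v\|_p$. The same argument applies to $R$.

\medskip\noindent\textbf{(F2)} \emph{For $w\in\dom H$, we have $\|\nabla w\|_2+\|\nabla w\|_{L^8(U)}\le C\|Hw\|_2$.}

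This follows from $\|\nabla w\|_2^2=\langle Hw,w\rangle$, the interior estimate $\|w\|_{W^{2,2}(U)}\le C(\|\Delta w\|_2+\|w\|_2)$ \cite[\S6.3.1]{E}, and the embedding $W^{1,2}(U)\subset L^8(U)$.

\medskip\noindent\textbf{(F3)} \emph{$C_c^\infty(\Omega_a)$ is dense in $H_0^1(\Omega)$.}

This is the usual fact that points in the plane have zero capacity.

\section{The zero-energy solution and the product rule}

\begin{lemma}\label{zero}
There is a smooth function $\Phi_a$ on $\C\setminus\{\pm a\}$ such that
\begin{enumerate}
\item[(i)] $D_a\cdot D_a\Phi_a=0$ and $|D_a\Phi_a|=|z^2-a^2|^{-1/2}$;
\item[(ii)] $\big|\Phi_a-L-\log\max(|z|,a)\big|\le C$;
\item[(iii)] $E_a:=D_a\Phi_a-\nabla\log|z|$ satisfies $\|E_a\|_{L^{4/3}(U)}+\|E_a\|_{L^\infty(\Omega\setminus U)}\le C\sqrt a$.
\end{enumerate}
\end{lemma}

\begin{proof}
First put the poles at $\pm1$. For $z\ne\pm1$ write $z=\cosh\zeta$, so that $\zeta\notin i\pi\mathbb Z$, and set
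\[
\Phi_1(z)=\omega\,\re\zeta,\qquad \omega=\frac{\tanh(\zeta/2)}{|\tanh(\zeta/2)|}.
\]
The number $\zeta$ is determined up to sign and multiples of $2\pi i$, and locally it can be chosen holomorphic in $z$. Both $\omega$ and $\re\zeta$ are odd and $2\pi i$-periodic in $\zeta$. Hence $\Phi_1$ is well defined and smooth on $\C\setminus\{\pm1\}$.

Since $\tanh^2(\zeta/2)=(z-1)/(z+1)$, locally $\nabla\omega=iA_1\omega$. Therefore
\[
D_1\Phi_1=\omega\,\nabla\re\zeta,\qquad
D_1\cdot D_1\Phi_1=\omega\,\Delta\re\zeta=0,\qquad
|D_1\Phi_1|=|\zeta'(z)|=|z^2-1|^{-1/2}.
\]
For $|z|\le2$ we have $|\Phi_1|\le|\sinh\re\zeta|\le|\cosh\zeta|\le2$. For $|z|\ge2$ choose $\zeta=\log z+\log(1+\sqrt{1-z^{-2}})$, where the second term is holomorphic at infinity. Then $\tanh(\zeta/2)=(e^\zeta-1)/(e^\zeta+1)=1+O(1/|z|)$, so $\omega=1+O(1/|z|)$ and
\[
\Phi_1=\log|z|+O(1),\qquad E_1:=D_1\Phi_1-\nabla\log|z|=O(|z|^{-2})\qquad(|z|\ge2).
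\]
Thus $\Phi_1-\log\max(|z|,1)$ is bounded. Also $E_1\in L^{4/3}(\C)$, because its singularities are of order $|z|^{-1}$ and $|z\mp1|^{-1/2}$.

Now put $\Phi_a(z)=\Phi_1(z/a)$. Since $A_a(z)=a^{-1}A_1(z/a)$, (i) and (ii) follow by scaling. Moreover $E_a(z)=a^{-1}E_1(z/a)$. So $\|E_a\|_{L^{4/3}(\C)}=\sqrt a\,\|E_1\|_{L^{4/3}(\C)}$, and $|E_a|\le Ca$ outside $U$.
\end{proof}

For $w\in\dom H$ define
\[
g_a=\Phi_a-L,\qquad T_aw=-2D_a\Phi_a\cdot\nabla w,\qquad Tw=-2\nabla\log|z|\cdot\nabla w .
\]
By (ii), $|g_a|\le C+\big|\log|z|\big|$, so
\begin{equation}\label{g}
\|g_a\|_p\le C_p\qquad(1\le p<\infty).
\end{equation}
The field $\nabla\log|z|$ lies in $L^{4/3}(U)$ and is bounded outside $U$. Hence (iii), (F2) and H\"older's inequality (with $\frac34+\frac18=\frac78$ on $U$) give
\begin{equation}\label{T}
\|T_aw\|_{8/7}\le C\|Hw\|_2,\qquad \|T_aw-Tw\|_{8/7}\le C\sqrt a\,\|Hw\|_2 .
\end{equation}

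\begin{lemma}\label{product}
If $w\in\dom H$, then $\Phi_aw\in\dom H_a$ and $H_a(\Phi_aw)=\Phi_aHw+T_aw$.
\end{lemma}

\begin{proof}
Fix $a$. By (i) and (ii), $\Phi_a\in L^\infty(\Omega)$ and $D_a\Phi_a\in L^3(\Omega)$. For $\varphi\in C_c^\infty(\Omega_a)$ we have $\Phi_a\varphi\in C_c^\infty(\Omega_a)$ and
\[
\|D_a(\Phi_a\varphi)\|_2\le\|\Phi_a\|_\infty\|\nabla\varphi\|_2+\|D_a\Phi_a\|_3\|\varphi\|_6 .
\]
By (F3) and the Sobolev inequality, multiplication by $\Phi_a$ therefore maps $H_0^1(\Omega)$ into $\mathcal H_a$. On $\Omega_a$, where $\Phi_a$ and $A_a$ are smooth, the product rule and (i) give
\[
-D_a\cdot D_a(\Phi_aw)=-\Phi_a\Delta w-2D_a\Phi_a\cdot\nabla w
\]
in the sense of distributions. The right side lies in $L^2(\Omega)$ by (F2), since $D_a\Phi_a$ is in $L^3(U)$ and is bounded outside $U$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\emph{Step 1: the resolvents converge.}
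Let $f\in L^2(\Omega)$. Lemma~\ref{product} with $w=Rf$ says that $\Phi_aRf=R_a(\Phi_af+T_aRf)$. Substituting $\Phi_a=L+g_a$, we get
\[
L\,(R-R_a)f=R_a(g_af+T_aRf)-g_aRf .
\]
By (F1) and H\"older's inequality, the $L^8$ norm of the right side is at most
\[
C\big(\|g_a\|_{8/3}\|f\|_2+\|T_aRf\|_{8/7}\big)+\|g_a\|_{16}\|Rf\|_{16}.
\]
So \eqref{g}, \eqref{T} and (F1) yield
\begin{equation}\label{res}
\|(R_a-R)f\|_8\le \frac CL\,\|f\|_2 .
\end{equation}

\medskip\noindent\emph{Step 2: the eigenfunctions converge.}
Write $\lambda=\lambda_N$, $\lambda^a=\lambda_N^a$ and $u=u_N$. By \eqref{res}, $R_a-R$ has norm $O(1/L)$ on $L^2(\Omega)$. The min-max principle gives $1/\lambda^a-1/\lambda=O(1/L)$, and hence $\lambda^a-\lambda=O(1/L)$.

Let $v_a$ be an $L^2$-normalized eigenfunction of $H_a$ for $\lambda^a$, with its phase chosen so that $c_a:=\langle v_a,u\rangle\ge0$. Then
\[
(R-1/\lambda)(v_a-c_au)=(R-R_a)v_a+(1/\lambda^a-1/\lambda)v_a
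\]
is $O(1/L)$ in $L^2$. Since $\lambda$ is simple, $R-1/\lambda$ has a bounded inverse on $u^\perp$. Hence $|1-c_a|\le\|v_a-c_au\|_2=O(1/L)$, and so $\|v_a-u\|_2=O(1/L)$. Finally, $v_a-u=\lambda^a(R_a-R)v_a+R(\lambda^av_a-\lambda u)$, so \eqref{res} and (F1) give
\begin{equation}\label{eig}
\|v_a-u\|_8=O(1/L).
\end{equation}

\medskip\noindent\emph{Step 3: the eigenvalue shift.}
Apply Lemma~\ref{product} with $w=u$ and take the scalar product with $v_a$. Since $H_a$ is self-adjoint, we obtain \eqref{key}:
\[
(\lambda^a-\lambda)\,\langle\Phi_au,v_a\rangle=\langle T_au,v_a\rangle .
\]
Note that $u=\lambda Ru\in L^8$. On the left, \eqref{g} gives
\[
\langle\Phi_au,v_a\rangle=Lc_a+\langle g_au,v_a\rangle=L+O(1).
\]
On the right, \eqref{T} and \eqref{eig} give
\[
\langle T_au,v_a\rangle=\langle Tu,u\rangle+\langle T_au-Tu,u\rangle+\langle T_au,v_a-u\rangle
=\langle Tu,u\rangle+O(1/L).
\]
Extended by zero, $u$ is a compactly supported function in $H^1(\mathbb R^2)$ that is smooth near $0$. It is therefore absolutely continuous on almost every ray from $0$, and in polar coordinates
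\[
\langle Tu,u\rangle=-\int_0^{2\pi}\!\!\int_0^\infty\partial_r(u^2)\,dr\,d\theta=2\pi u(0)^2 .
\]
Thus $(\lambda^a-\lambda)(L+O(1))=2\pi u(0)^2+O(1/L)$, which proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, C. L\'ena, \emph{Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators}, J. Spectr. Theory 9 (2019), 379--427.

\bibitem{AFL} L. Abatangelo, V. Felli, C. L\'ena, \emph{On Aharonov--Bohm operators with two colliding poles}, Adv. Nonlinear Stud. 17 (2017), 283--296; arXiv:1612.04236.

\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury, G. Siclari, \emph{On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications}, arXiv:2608.16788.

\bibitem{CDY} T. J. Christiansen, K. Datchev, M. Yang, \emph{Low energy resolvent asymptotics of the multipole Aharonov--Bohm Hamiltonian}, arXiv:2408.03233.

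\bibitem{E} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{FNOS} V. Felli, B. Noris, R. Ognibene, G. Siclari, \emph{Quantitative spectral stability for Aharonov--Bohm operators with many coalescing poles}, J. Eur. Math. Soc. (2025); arXiv:2306.05008.

\bibitem{FRS} V. Felli, P. Roychowdhury, G. Siclari, \emph{Magnetic Neumann problems with Aharonov--Bohm potentials: boundary asymptotics of eigenvalues and splitting phenomena}, arXiv:2602.14522.

\bibitem{L} C. L\'ena, \emph{Eigenvalues variations for Aharonov--Bohm operators}, J. Math. Phys. 56 (2015), 011502.

\bibitem{NT} B. Noris, S. Terracini, \emph{Nodal sets of magnetic Schr\"odinger operators of Aharonov--Bohm type and energy minimizing partitions}, Indiana Univ. Math. J. 59 (2010), 1361--1403.

\bibitem{WK} M. J. Ward, J. B. Keller, \emph{Strong localized perturbations of eigenvalue problems}, SIAM J. Appl. Math. 53 (1993), 770--798.

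\end{thebibliography}

\end{document}
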